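\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{df}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hy}{\mathbb H}
\newcommand{\U}{\mathcal U}
\newcommand{\Fr}{\mathbf F}

\begin{document}
\title{Closed manifolds as orbit spaces\\ of finite index subgroups of one discrete group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
We study whether a single cocompact action can have all closed manifolds of a given dimension as orbit spaces of its finite index subgroups. In every dimension such an action is constructed on a CAT$(-1)$ pseudomanifold. For stably parallelizable manifolds it is constructed on a CAT$(0)$ manifold, and the group is an explicit right-angled Coxeter group.

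\smallskip
\textbf{Key words:} universal group, orbit space, Coxeter group, nonpositive curvature.

\textbf{MSC:} 57S30, 57R18, 20F55, 20F67.
\end{quote}

\section{Introduction}

Fix an integer $n\ge2$, and let a discrete group $\Gamma$ act properly and cocompactly on an $n$-dimensional polyhedron $X$ by piecewise linear (PL) homeomorphisms. We ask which manifolds occur among the spaces $X/\Gamma'$, where $\Gamma'\subset\Gamma$ has finite index. Closed manifolds are assumed connected, and a smooth manifold carries the PL structure of its smooth triangulations.

\begin{df}
The action is \emph{universal} for a class of closed $n$-manifolds if every member of the class is PL homeomorphic to $X/\Gamma'$ for some subgroup $\Gamma'\subset\Gamma$ of finite index.
\end{df}

Gromov asked whether every closed smooth $n$-manifold is a quotient of hyperbolic space $\Hy^n$ by a discrete group. Panov and Petrunin \cite[\S2]{PP} asked further whether one isometric action on $\Hy^n$ is universal for all of them. This holds for surfaces. In higher dimensions the closest results known to us are the following.

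\begin{theorem}\label{old}\leavevmode
\begin{enumerate}
\item Some isometric action on $\Hy^3$ is universal for closed orientable $3$-manifolds.
\item On a certain two-dimensional CAT$(-1)$ space, and also on $\Hy^3$ and $\Hy^4$, there are proper cocompact isometric actions for which every finitely presented group occurs as $\pi_1(X/\Gamma')$.
\item For the right-angled Coxeter group of the $n$-dimensional permutohedron, every closed oriented $n$-manifold receives a map of nonzero degree from a manifold $X/\Gamma'$.
\end{enumerate}
\end{theorem}

\begin{proof}
See \cite{HLMW}, \cite{PP} and \cite{Ga}, respectively.
\end{proof}

For $n>3$ these results realize a fundamental group or a multiple of a fundamental class. We realize the manifold itself, in every dimension, allowing a singular metric as in the first example of part~2.

\begin{theorem}\label{neg}
There is a word hyperbolic group $\Gamma_n$ acting properly, cocompactly and isometrically on an $n$-dimensional piecewise hyperbolic CAT$(-1)$ pseudomanifold $X_n$ so that the action is universal for all closed smooth $n$-manifolds.
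\end{theorem}

The space $X_n$ is a manifold outside its skeleton of codimension~$3$. For a large class of manifolds these topological singularities can be avoided.

\begin{df}
Let $W_n$ be the group with one generator $s_F$ for each nonempty proper face $F$ of the cube $\square=[0,1]^n$, and with the relations
\[
s_F^2=1,\qquad s_Fs_{F'}=s_{F'}s_F\quad(F\subset F').
\]
\end{df}

This is the right-angled Coxeter group of the simple polytope obtained by cutting off all faces of the cube. Denote its Davis complex by $E_n$. The nerve of $W_n$ is the barycentric subdivision of $\partial\square$, a flag PL sphere. Hence $E_n$ is a PL manifold homeomorphic to $\R^n$, with an invariant CAT$(0)$ metric \cite[Chapters 10 and 12]{Da}.

\begin{theorem}\label{par}
The action of $W_n$ on $E_n$ is universal for closed stably parallelizable smooth $n$-manifolds.
\end{theorem}

Thus the finite covers of one compact nonpositively curved orbifold have among their underlying spaces all compact connected Lie groups of dimension $n$ and all closed smooth hypersurfaces in $\R^{n+1}$. For $n=3$ the hypothesis just means orientability. For right-angled groups some restriction on the tangent bundle is necessary.

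\begin{theorem}\label{pont}
Let $W$ be the right-angled Coxeter group of a simple polytope $P$, and let $E$ be the manifold glued from copies of $P$ indexed by $W$. If $\Gamma'\subset W$ has finite index and $E/\Gamma'$ is a closed PL manifold, then its rational Pontryagin classes vanish.
\end{theorem}

\begin{cor}
Let $M$ be a closed smooth $n$-manifold such that $\widetilde{KO}(M)$ is torsion free. The following conditions are equivalent:
\begin{enumerate}
\item $M$ is PL homeomorphic to $E_n/\Gamma'$ for a finite index subgroup $\Gamma'\subset W_n$;
\item $M$ is PL homeomorphic to a space $E/\Gamma'$ as in Theorem~\ref{pont};
\item $M$ is stably parallelizable.
\end{enumerate}
\end{cor}

\begin{proof}
The implication $1\Rightarrow2$ is clear, and $3\Rightarrow1$ is Theorem~\ref{par}. A stable bundle with zero rational Pontryagin classes has finite order in $\widetilde{KO}(M)$, so Theorem~\ref{pont} gives $2\Rightarrow3$.
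\end{proof}

Theorem~\ref{neg} answers the question of Panov and Petrunin with CAT$(-1)$ spaces in place of $\Hy^n$. We do not settle their question for $\Hy^n$ itself. Nor do we decide whether an action on a manifold can be universal for all closed smooth $n$-manifolds.

Theorems \ref{neg}, \ref{par} and \ref{pont} are proved in \S\ref{sneg}, \S\ref{spar} and \S\ref{spont}, respectively. The first proof uses Otto's construction of finite groups without short cycles of cosets \cite{Ot}, of which we give a complete variant. It also uses a curvature criterion of Januszkiewicz and \'Swi\k{a}tkowski, who constructed negatively curved branched covers of a given pseudomanifold \cite{JS}. The second proof uses Eliashberg's fold maps and Gaifullin's idea \cite{Ga} of attaching an involution to every face of a cell. Our involutions are chosen so that the PL type is preserved.

\section{Notation and auxiliary facts}

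Here we fix notation and list the known theorems used below.

\subsection{Spaces glued from polytopes}\label{sglue}

Let $P$ be a polytope with facets $D_j$, and let $H$ be a group generated by involutions $s_j$, one for each facet. For a right $H$-set $\Omega$, put
\[
\U(\Omega)=(\Omega\times P)/\!\sim,\qquad (c,x)\sim(cs_j,x)\quad(x\in D_j).
\]
The group $H$ acts on $\U(H)$ from the left, and the orbit space of a subgroup $H'$ is $\U(H'\backslash H)$. If $\Omega$ is finite and $\U(\Omega)$ is connected, then $\Omega$ is a single orbit. In this case $\U(\Omega)$ is the orbit space of a finite index subgroup of $H$.

A \emph{ball complex} is a finite regular cell complex whose closed cells are PL balls. An isomorphism between the face posets of two ball complexes is induced by a PL homeomorphism, which is built by coning, one cell at a time.

\begin{lemma}\label{cut}
Let $P'$ be obtained from a simple polytope $P$ by cutting off a face $F$ of codimension at least $2$. Let $\Phi_0$ be the new facet, and let $\Phi_1$ be a facet of $P$ containing $F$. Some PL homeomorphism $P'\to P$ takes $\Phi_0\cup(\Phi_1\cap P')$ onto $\Phi_1$, and takes $\Phi\cap P'$ onto $\Phi$ for every other facet $\Phi$ of $P$.
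\end{lemma}

\begin{proof}
For a face $G\not\subset\Phi_1$ of $P$, put $G^*=G\cap P'$. A face $G\subset\Phi_1$ is uniquely of the form $H\cap\Phi_1$, where $H\not\subset\Phi_1$ is a face. In this case put $G^*=H^*\cap(\Phi_0\cup\Phi_1)$. If $G\subset F$ or $G\cap F=\varnothing$, this is a facet of $H^*$. Otherwise it is the union of two adjacent facets of $H^*$.

In all cases $G^*$ is a PL ball of dimension $\dim G$, and its boundary is the union of the sets $G_1^*$ with $G_1\subsetneq G$. So these sets form a ball complex on $P'$ with the face poset of $P$.
\end{proof}

Similar mergers of facets are used in \cite{Er}.

\subsection{Truncated cubes}\label{strunc}

For a proper face $F$ of $\square$, let $\ell_F$ be the sum of the distances to the facets containing $F$. Let $j(F)$ be the least index of a coordinate that is constant on $F$. Let $\widehat F$ be the facet that contains $F$ and on which this coordinate is constant.

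Fix a sufficiently small $\varepsilon>0$. For a subcomplex $Z\subset\partial\square$, put
\[
P_Z=\bigl\{x\in\square:\ \ell_F(x)\ge\varepsilon^{1+\dim F}\text{ for all faces }F\subset Z\text{ with }\dim F\le n-2\bigr\}.
\]
This simple polytope is obtained by cutting off the faces of $Z$ in order of increasing dimension. Its facets are labelled by the faces of $Z$ and by the facets of $\square$ not in $Z$. Each cut is a stellar subdivision of the dual complex, so induction gives the following rule.

\begin{itemize}
\item[$(*)$] The facets labelled $F_1,\dots,F_r\subset Z$ and $\Phi_1,\dots,\Phi_k\not\subset Z$ have a common point exactly when the $F_i$ form a chain and $\Phi_1\cap\dots\cap\Phi_k$ is a nonempty face, not in $Z$, that contains every $F_i$. For $k=0$ this face is $\square$.
\end{itemize}

For a facet $\Phi$ of $\square$, the polytope $P_Z\cap\Phi$ and its labelling depend only on $Z\cap\Phi$. Indeed, if $F\not\subset\Phi$, then on $\Phi$ we have either $\ell_F\ge1$ or $\ell_F=\ell_{F\cap\Phi}$. In both cases the inequality for $F$ holds strictly on $P_Z\cap\Phi$ as a consequence of the others.

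Write $\Pi=P_{\partial\square}$, and let $D_F$ be its facet labelled $F$. Two facets $D_F$ and $D_{F'}$ meet exactly when $F$ and $F'$ are comparable. With $\Pi$ as the polytope, $E_n=\U(W_n)$.

\begin{lemma}\label{merge}
Let $Z\subset\partial\square$ be a subcomplex. For each facet $\Phi\not\subset Z$ of $\square$, put
\[
R_\Phi=\bigcup\{D_F:\ F\not\subset Z,\ \widehat F=\Phi\}.
\]
\begin{enumerate}
\item Some PL homeomorphism $\Pi\to P_Z$ takes the sets $D_F$ $(F\subset Z)$ and $R_\Phi$ $(\Phi\not\subset Z)$ onto the facets with the same labels. Hence $\Pi$ and the nonempty intersections of these sets form a ball complex $\Pi_Z$ isomorphic to $P_Z$.
\item The labelled subcomplex $R_\Phi\subset\Pi_Z$ depends only on $Z\cap\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Add to $Z$ the missing faces of codimension at least $2$, one at a time and in order of increasing dimension. By $(*)$, adding $F$ has the combinatorial effect of cutting off the intersection of the facets labelled $\Phi\supset F$. Apply Lemma~\ref{cut} with $\Phi_1=\widehat F$ at each step, and compose the homeomorphisms. This proves part~1.

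The set $R_\Phi$ involves only faces of $\Phi$. It meets $D_F$, where $F\subset Z$, only if $F\subset\Phi$. Finally, $R_\Phi\cap R_\Psi$ is the union of the sets $D_F\cap D_{F'}$ over the comparable pairs with $\widehat F=\Phi$ and $\widehat{F'}=\Psi$ whose smaller member is not in $Z$. That member lies in $\Phi$. This proves part~2.
\end{proof}

\subsection{Triangulations, curvature and folds}

A homeomorphism from a finite complex onto a smooth manifold is a smooth triangulation if it is a smooth immersion on each closed simplex. Any two smooth triangulations are PL equivalent \cite[\S\S8, 10]{Mu}.

\begin{theorem}\label{whit}
There is a number $d=d(n)\ge2$ such that every closed smooth $n$-manifold has a smooth triangulation in whose barycentric subdivision each vertex belongs to at most $d$ simplices of dimension $n$.
\end{theorem}

\begin{proof}
Embed the manifold in $\R^{2n+1}$. Whitney's triangulation \cite[Chapter IV, B]{Wh} is then isomorphic to a subcomplex of the second barycentric subdivision of the cubical grid in $\R^{2n+1}$.
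\end{proof}

\begin{theorem}\label{large}
There is a number $N=N(n)\ge4$ with the following property. Let $Y$ be a finite flag simplicial complex of dimension $n$ with no induced cycles of lengths $4,\dots,N$. If its simplices are made regular hyperbolic simplices of edge length $1$, then $Y$ is locally CAT$(-1)$.
\end{theorem}

\begin{proof}
Links in a flag complex are full subcomplexes, so they inherit both conditions. Now apply \cite[\S14]{JS}.
\end{proof}

A smooth map between $n$-manifolds is a \emph{fold map} if near every critical point it has the form $(x_1,\dots,x_{n-1},x_n^2)$ in suitable coordinates.

\begin{theorem}\label{eli}
Every closed stably parallelizable smooth $n$-manifold admits a fold map to $\R^n$.
\end{theorem}

\begin{proof}
See \cite{El}.
\end{proof}

\section{Proofs of the results}

\subsection{Groups without short cycles of cosets}

Take $d$ and $N$ from Theorems \ref{whit} and \ref{large}, and put $I=\{0,\dots,n\}$. For $\alpha\subset I$, let $\Fr_\alpha$ be the free product of groups of order $2$ with generators $s_i$, $i\in\alpha$. Let $r_\beta$ be the retraction that sends $s_i$ to $1$ for $i\notin\beta$ and fixes the other generators. All actions on sets are right actions.

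We define finite quotients $G_\alpha$ of $\Fr_\alpha$ by induction on $k=|\alpha|$, beginning with $G_\varnothing=1$. Put
\[
d_k=\max\Bigl(d,\ N\max_{|\beta|<k}|G_\beta|\Bigr).
\]
Call an $\Fr_\alpha$-set \emph{admissible} if its orbits have at most $d_k$ elements and $\Fr_\beta$ acts on it through $G_\beta$ for every $\beta\subsetneq\alpha$. Let $G_\alpha$ be the quotient of $\Fr_\alpha$ by the subgroup that acts trivially on all admissible sets. It is finite, since there are finitely many transitive admissible sets up to isomorphism. Each $G_{\{i\}}$ has order $2$. Put $G=G_I$.

\begin{lemma}\label{inter}
The groups $G_\alpha$ embed naturally in $G$, and $G_\alpha\cap G_\beta=G_{\alpha\cap\beta}$.
\end{lemma}

\begin{proof}
Let $\beta\subsetneq\alpha$. By construction, inclusion induces a homomorphism $G_\beta\to G_\alpha$. We show by induction on $|\alpha|$ that $r_\beta$ induces a left inverse to it.

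Let $\Fr_\alpha$ act on the set $G_\beta$ through $r_\beta$. This set has at most $d_{|\alpha|}$ elements. For $\gamma\subsetneq\alpha$, the group $\Fr_\gamma$ acts through $\Fr_\gamma\to G_{\gamma\cap\beta}\to G_\beta$, and hence through $G_\gamma$ by the inductive hypothesis. So the set is admissible, and the left inverse exists.

If now $g\in G_\alpha\cap G_\beta$ for arbitrary $\alpha,\beta$, then $g=r_\beta(g)\in G_{\alpha\cap\beta}$.
\end{proof}

By a \emph{coset} we shall mean a set $gG_\alpha$ with $\alpha\ne I$. By Lemma~\ref{inter}, a nonempty intersection of cosets is a coset. The next argument is Otto's method of amalgamation chains \cite{Ot}.

\begin{lemma}\label{chain}
Let $C_1,\dots,C_m$ be cosets, where $3\le m\le N$. Suppose that any two consecutive ones meet and that no three consecutive ones have a common element. Then $C_1\cap C_m=\varnothing$.
\end{lemma}

\begin{proof}
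Write $C_t=g_tG_{\alpha_t}$. Take disjoint copies $\widetilde C_t$ of these sets, and for each $t<m$ identify the two copies of $C_t\cap C_{t+1}$. Call the resulting set $C$. Each of its points lies in one copy or in two consecutive copies.

If $x\in\widetilde C_t$ and $i\in\alpha_t$, define $xs_i$ by multiplication in $C_t$. If there is no such $t$, put $xs_i=x$. This is consistent because $C_t\cap C_{t+1}$ is a coset of $G_{\alpha_t\cap\alpha_{t+1}}$. Thus $\Fr_I$ acts on $C$.

We prove by induction on $|\beta|$ that $\Fr_\beta$ acts on $C$ through $G_\beta$. Let $O$ be an $\Fr_\beta$-orbit. If $O$ meets a copy $\widetilde C_t$ with $\beta\subset\alpha_t$, then $O$ is a regular $G_\beta$-set, as required.

Suppose that it meets no such copy. The natural map $C\to G$ is injective on each $\widetilde C_t$ and takes $O$ into a single set $gG_\beta$. By Lemma~\ref{inter},
\[
|O\cap\widetilde C_t|\le|G_{\alpha_t\cap\beta}|,
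\]
and $\alpha_t\cap\beta\ne\beta$ whenever the left side is nonzero. Hence $|O|\le d_{|\beta|}$. Together with the inductive hypothesis, this shows that $O$ is admissible. The induction is complete, and in particular $G$ acts on $C$.

Assume that $x\in C_1\cap C_m$. Put $x_0=x_m=x$, and choose $x_t\in C_t\cap C_{t+1}$ for $0<t<m$. The elements $h_t=x_{t-1}^{-1}x_t\in G_{\alpha_t}$ satisfy $h_1\cdots h_m=1$. But this product takes the copy of $x$ in $\widetilde C_1$ to its copy in $\widetilde C_m$. These are different points of $C$, since $m\ge3$. This is a contradiction.
\end{proof}

\subsection{The negatively curved case}\label{sneg}

Here we prove Theorem~\ref{neg}. The polytope in the construction $\U$ is now the simplex with vertex set $I$, and $s_i$ corresponds to the facet opposite $i$.

\begin{prop}\label{flag}
The space $Y=\U(G)$ is a flag simplicial complex with no induced cycles of lengths $4,\dots,N$.
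\end{prop}

\begin{proof}
The faces of $Y$ correspond to the cosets $gG_\alpha$. The vertices of such a face are the cosets $gG_{I\setminus\{i\}}$, $i\notin\alpha$, and their intersection is $gG_\alpha$. So $Y$ is simplicial, and vertices span a simplex exactly when the corresponding cosets have a common element.

By Lemma~\ref{chain} with $m=3$, three pairwise intersecting cosets have a common element. The same follows for any number of cosets by induction, replacing two of them with their intersection. Thus $Y$ is flag. The vertices of an induced cycle of length $m$, $4\le m\le N$, would contradict Lemma~\ref{chain}.
\end{proof}

Let $\Gamma_n$ be the quotient of $\Fr_I$ by the normal subgroup generated by the kernels of the maps $\Fr_\alpha\to G_\alpha$, $\alpha\ne I$. This is the direct limit of the groups $G_\alpha$, $\alpha\ne I$, so $X_n=\U(\Gamma_n)$ is simply connected \cite[Chapter II.12]{BH}.

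The map $\Gamma_n\to G$ is injective on each of these groups. Its kernel therefore acts freely on $X_n$, with orbit space $Y$. By Proposition~\ref{flag}, Theorem~\ref{large} and the Cartan--Hadamard theorem, $X_n$ is CAT$(-1)$. The action of $\Gamma_n$ is proper, cocompact and isometric, so $\Gamma_n$ is word hyperbolic. Each simplex of codimension $1$ lies in two $n$-simplices, and the links in codimension $2$ are circles.

Let $M$ be a closed smooth $n$-manifold. Let $\Omega$ be the set of $n$-simplices of the barycentric subdivision in Theorem~\ref{whit}. Give the barycentre of an $i$-dimensional face the type $i$. Let $s_i$ take a simplex to its neighbour across the facet opposite its vertex of type $i$. Since $M$ is a PL manifold, for $\alpha\ne I$ the $\Fr_\alpha$-orbit of a simplex consists of all simplices that share its face of type $I\setminus\alpha$. Hence $\U(\Omega)=M$.

Each of these orbits has at most $d$ elements. By induction on $|\alpha|$, the $\Fr_\alpha$-set $\Omega$ is admissible for every $\alpha\ne I$. So $\Gamma_n$ acts on $\Omega$. By \S\ref{sglue}, $M$ is the orbit space of a finite index subgroup of $\Gamma_n$.

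This completes the proof of Theorem~\ref{neg}.

\subsection{Folded cubulations}

In this subsection and the next, $M$ is a closed stably parallelizable smooth $n$-manifold. By the \emph{grid} we mean the decomposition of $\R^n$ into unit cubes with integer vertices. We first replace a fold map by a cubical one. For a related cubical approximation of hypersurfaces, see \cite{BHV}.

\begin{prop}\label{fold}
The manifold $M$ is PL homeomorphic to a complex $K=A\cup B$ glued from unit cubes, where the subcomplexes $A$ and $B$ are PL $n$-manifolds with common boundary $S=A\cap B$. Moreover, there is a map $f\colon K\to\R^n$ that takes each cube isometrically onto a cube of the grid and has the following properties.
\begin{enumerate}
\item For a face $T\not\subset S$, the $n$-cubes containing $T$ correspond bijectively under $f$ to those containing $f(T)$.
\item On the union of the $n$-cubes meeting $S$ there is a cubical involution $\sigma$ that fixes $S$ pointwise, exchanges the cubes of $A$ with those of $B$, and satisfies $f\sigma=f$.
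\end{enumerate}
\end{prop}

\begin{proof}
Let $g\colon M\to\R^n$ be a fold map (Theorem~\ref{eli}), with critical hypersurface $\Sigma$. Near $\Sigma$ there is a smooth involution $\sigma$ that exchanges the two local sheets of $g$. Since $M$ is orientable, the sign of the Jacobian distinguishes the two sides of $\Sigma$.

Choose a tubular neighbourhood $\Sigma\times[-3,3]$ in which $\sigma(y,t)=(y,-t)$. Extend $t$ to a smooth function on $M$ that has the sign of the Jacobian and satisfies $|t|>3$ outside this neighbourhood.

Let $\lambda$ be large, and use $x=\lambda g$ as local Euclidean coordinates off $\Sigma$. Every point with $|t|\ge1$ is then the centre of a coordinate ball of radius $10n$. Put $u=\lambda(2-t)$. On the set $1\le t\le3$ we have $|\nabla u|\ge a$, where $a>0$ does not depend on $\lambda$, and the second derivatives of $u$ are $O(1/\lambda)$.

Let $\Lambda$ be the finite set of points $p$ with $u(p)\le0$ and $x(p)\in(4\Z)^n$. Let $Q_p$ be the box around $p$ given by $|x_i-x_i(p)|\le3$ for all $i$. Put
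\[
A=\bigcup_{p\in\Lambda}Q_p.
\]
This is a union of lifted cubes of the grid. Its frontier $S$ is a subcomplex on which $t=2+O(1/\lambda)$. Define $B$ in the same way, using $-t$. Near $S$, the involution $\sigma$ carries $A$ to $B$.

On the set $1\le t\le3$, consider the vector field with components
\[
v_i=\partial_iu-\kappa\sin\frac{\pi x_i}{2},\qquad \kappa=\frac{a}{2\sqrt n}.
\]
It satisfies $du(v)>0$. By a partition of unity we obtain a field on $0\le t\le3$ that agrees with it near $S$ and along which $t$ has negative derivative. Denote this field by $v$ and its flow by $\varphi$.

Let $z\in S$. Among the boxes $Q_p$, $p\in\Lambda$, that contain $z$, choose one for which the set
\[
J=\{i:\ |x_i(z)-x_i(p)|=3\}
\]
is minimal. This set is nonempty. Let $i\in J$, and write $x_i(z)-x_i(p)=3\eta$ with $\eta=\pm1$. Move $p$ by $4\eta$ in the $i$-th coordinate to obtain a point $p'$. The box around $p'$ contains $z$ and gives a smaller set $J$. Hence $p'\notin\Lambda$, that is, $u(p')>0\ge u(p)$. It follows that $\eta\,\partial_iu(z)\ge-O(1/\lambda)$. Also $\sin(\pi x_i(z)/2)=-\eta$. So for large $\lambda$,
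\begin{equation}\label{trans}
\eta\,v_i(z)\ge\kappa/2\qquad(i\in J).
\end{equation}

Thus the backward trajectory of $z$ immediately enters the interior of $Q_p$. Consequently the backward flow preserves $A$. Being an open map, it also preserves the interior of $A$. Therefore each trajectory running from $t=3$ to $t=0$ meets $S$ exactly once.

In particular $S$ is homeomorphic to $\Sigma$, so it is a union of $(n-1)$-cubes. At an interior point of such a cube, $J$ consists of the normal direction. By \eqref{trans} and continuity, $v$ is transverse to the whole closed cube.

Let $\tau(z)$ be the time at which the trajectory of $z$ reaches $\Sigma$. This is a smooth positive function near $S$. The map $(z,r)\mapsto\varphi_{r\tau(z)}(z)$ is a homeomorphism of $S\times[0,1]$ onto the closed region between $S$ and $\Sigma$. It is a smooth immersion on the product of each cube with $[0,1]$. Adding its image under $\sigma$ and subdividing, we obtain a smooth triangulation
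\[
A\cup(S\times[0,2])\cup B\longrightarrow M.
\]

Hence $S\times(0,2)$ is a PL manifold, and so is $S$. The closure of the complement of the submanifold $S\times[0,2]$ is then a PL manifold \cite[Chapter 3]{RS}. So $A$ and $B$ are PL manifolds. By the collar theorem, $M$ is PL homeomorphic to the space $K$ obtained by gluing $A$ to $B$ along $\sigma|_S$. The map $f=\lambda g$ descends to $K$ and has both properties.
\end{proof}

\subsection{The right-angled case}\label{spar}

Here we prove Theorem~\ref{par}. Take $K$, $S$, $f$ and $\sigma$ from Proposition~\ref{fold}, and let $\Omega$ be the set of $n$-cubes of $K$.

Compose $f$ with the quotient map $\R^n\to\square$ by the group generated by reflections in the hyperplanes of the grid. This identifies every $c\in\Omega$ with $\square$, compatibly on common faces and with $\sigma$. Let $c_F$ be the face of $c$ corresponding to $F$. Define
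\[
cs_F=\begin{cases}
\sigma c,&\text{if }c_F\subset S,\\
\text{the other $n$-cube containing }c_{\widehat F},&\text{if }c_F\not\subset S.
\end{cases}
\]

\begin{lemma}\label{act}
This rule defines a right action of $W_n$ on $\Omega$.
\end{lemma}

\begin{proof}
In both cases $(cs_F)_F=c_F$, and $s_F$ acts as an involution. Let $F\subset F'$. We check that $cs_Fs_{F'}=cs_{F'}s_F$.

If $c_{F'}\subset S$, both sides equal $\sigma\sigma c=c$.

If $c_F\not\subset S$, identify the cubes containing $c_F$ with the cubes of the grid containing $f(c_F)$. On this set $s_F$ and $s_{F'}$ act as the reflections in the coordinates $j(F)$ and $j(F')$. These commute.

Finally, let $c_F\subset S$ and $c_{F'}\not\subset S$, and put $c'=cs_{F'}$. Then $c'_F=c_F$, so $c's_F=\sigma c'$. The face $(\sigma c)_{F'}=\sigma(c_{F'})$ is not in $S$, and $\sigma c$ and $\sigma c'$ share their facet of type $\widehat{F'}$. Hence $(\sigma c)s_{F'}=\sigma c'$ as well.
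\end{proof}

It remains to identify the space $\U(\Omega)$ glued from copies of $\Pi$. Let $Z_c\subset\partial\square$ be the subcomplex corresponding to $c\cap S$, and regard $P_{Z_c}$ as a subset of $c$. By \S\ref{strunc}, these subsets agree on common faces. Let $A^\circ\subset A$ and $B^\circ\subset B$ be their unions.

\begin{lemma}\label{shell}
The spaces $A^\circ$ and $B^\circ$ are PL manifolds. Their boundaries consist of the facets of the polytopes $P_{Z_c}$ labelled by faces of $Z_c$. The space $K^\circ$ obtained by gluing these boundaries by $\sigma$ is PL homeomorphic to $K$.
\end{lemma}

\begin{proof}
Perform the cuts in $A$ along one face $T\subset S$ at a time, in order of increasing dimension, where $\dim T\le n-2$. Let $T'$ be the polytope that remains of $T$ after the earlier cuts. The link $L$ of $T$ in $A$ is a PL ball, since $T\subset\partial A$.

In each cube containing $T$, the piece removed is combinatorially the product of $T'$ and a simplex. So the whole piece removed is a PL ball $T'\times\operatorname{cone}(L)$. It meets the remaining space in the $(n-1)$-ball $T'\times L$. It meets the boundary of the current manifold in the complementary ball
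\[
\bigl(\partial T'\times\operatorname{cone}(L)\bigr)\cup\bigl(T'\times\operatorname{cone}(\partial L)\bigr),
\]
because all proper faces of $T$ have already been cut off.

Thus each cut is an elementary shelling. It is realized by a PL homeomorphism supported in an arbitrarily small neighbourhood of the piece removed \cite[Chapter 3]{RS}. Composing, we get a PL homeomorphism $h\colon A\to A^\circ$ supported in the open star of $S$. The map $\sigma h\sigma$, extended by the identity, takes $B$ onto $B^\circ$. Together they give a PL homeomorphism $K\to K^\circ$.
\end{proof}

\begin{lemma}\label{same}
The spaces $\U(\Omega)$ and $K^\circ$ are PL homeomorphic.
\end{lemma}

\begin{proof}
Give $\{c\}\times\Pi$ the ball complex structure $\Pi_{Z_c}$ of Lemma~\ref{merge}. By the definition of the action, $\U(\Omega)$ is obtained by the following identifications, all made by the identity of $\Pi$:
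\begin{itemize}
\item for a face $F\subset Z_c$, the copies indexed by $c$ and $\sigma c$ are glued along $D_F$;
\item for a facet $\Phi\not\subset Z_c$, the copies indexed by the two cubes $c$, $c'$ containing $c_\Phi$ are glued along $R_\Phi$.
\end{itemize}
These identifications preserve cells and labels. In the first case this holds because $Z_c=Z_{\sigma c}$. In the second it follows from $Z_c\cap\Phi=Z_{c'}\cap\Phi$ and part~2 of Lemma~\ref{merge}.

The space $K^\circ$ is obtained from the polytopes $P_{Z_c}$ by gluing the facets with the same labels, in the same pairs, again preserving labels. Each copy of $\Pi$ embeds in $\U(\Omega)$ and each $P_{Z_c}$ embeds in $K^\circ$, as the projections to $\Pi$ and $\square$ show. So both spaces are ball complexes. By part~1 of Lemma~\ref{merge}, their face posets are isomorphic.
\end{proof}

Proposition~\ref{fold} and Lemmas \ref{shell} and \ref{same} give PL homeomorphisms
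\[
M\cong K\cong K^\circ\cong\U(\Omega).
\]
By Lemma~\ref{act} and \S\ref{sglue}, the last space is $E_n/\Gamma'$ for a finite index subgroup $\Gamma'\subset W_n$.

This completes the proof of Theorem~\ref{par}.

\subsection{Pontryagin classes}\label{spont}

Here we prove Theorem~\ref{pont}. We use Zagier's formula \cite[Chapter I]{Za}. Let a finite group $H$ act smoothly and effectively on a closed oriented manifold $V$, preserving orientation, and let $\pi\colon V\to V/H$ be the projection. Then the total rational $L$-classes satisfy
\[
\pi^*L(V/H)=\sum_{h\in H}L(h,V),\qquad L(1,V)=L(V).
\]
For an involution $h$, the class $L(h,V)$ is the Gysin image of a multiple of the (possibly twisted) Euler class of the normal bundle of the fixed set $V^h$.

Put $M=E/\Gamma'$. The point stabilizers in $\Gamma'$ preserve orientation, since $M$ is a manifold without boundary. Passing to a covering of degree at most $2$, we may assume that $\Gamma'$ preserves orientation.

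Let $m$ be the number of facets of $P$, and let $W'$ be the kernel of the natural map $W\to(\Z/2)^m$. It acts freely on $E$, and $E/W'$ is the real moment-angle manifold of $P$. This manifold is a transverse intersection of $m-n$ diagonal quadrics in $\R^m$, on which $(\Z/2)^m$ acts by changes of sign \cite[Chapter 6]{BP}.

Put $V=E/(\Gamma'\cap W')$ and $H=\Gamma'/(\Gamma'\cap W')\subset(\Z/2)^m$. Then $M=V/H$, and $V$ covers $E/W'$ equivariantly. The defining equations of the quadrics are invariant, so there is an isomorphism of $H$-bundles
\[
TV\oplus(V\times\R^{m-n})\cong V\times\R^m,
\]
where $H$ acts trivially on $\R^{m-n}$. In particular $L(V)=1$.

Let $h\in H$, $h\ne1$. The normal bundle of $V^h$ is the $(-1)$-eigenbundle of $h$. By the displayed isomorphism it is trivial, and it has positive rank. Its Euler class vanishes, so $L(h,V)=0$.

Therefore $\pi^*L(M)=1$. The map $\pi^*$ is injective on rational cohomology, so $L(M)=1$, and all rational Pontryagin classes of $M$ vanish.

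This completes the proof of Theorem~\ref{pont}.

\begin{thebibliography}{99}
\bibitem{BHV} M. Boege, G. Hinojosa, A. Verjovsky, \emph{Any smooth knot $\mathbb S^n\hookrightarrow\R^{n+2}$ is isotopic to a cubic knot contained in the canonical scaffolding of $\R^{n+2}$}, Rev. Mat. Complut. 24 (2011).
\bibitem{BH} M. Bridson, A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.
\bibitem{BP} V. Buchstaber, T. Panov, \emph{Toric topology}, Amer. Math. Soc., 2015.
\bibitem{Da} M. Davis, \emph{The geometry and topology of Coxeter groups}, Princeton Univ. Press, 2008.
\bibitem{El} Ya. Eliashberg, \emph{On singularities of folding type}, Math. USSR-Izv. 4 (1970), 1119--1134.
\bibitem{Er} N. Erokhovets, \emph{Manifolds realized as orbit spaces of non-free $\Z_2^k$-actions on real moment-angle manifolds}, arXiv:2403.00492.
\bibitem{Ga} A. Gaifullin, \emph{Universal realisators for homology classes}, Geom. Topol. 17 (2013); arXiv:1201.4823.
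\bibitem{HLMW} H. Hilden, M. Lozano, J. Montesinos, W. Whitten, \emph{On universal groups and three-manifolds}, Invent. Math. 87 (1987), 441--456.
\bibitem{JS} T. Januszkiewicz, J. \'Swi\k{a}tkowski, \emph{Simplicial nonpositive curvature}, Publ. Math. IH\'ES 104 (2006), 1--85.
\bibitem{Mu} J. Munkres, \emph{Elementary differential topology}, Princeton Univ. Press, 1966.
\bibitem{Ot} M. Otto, \emph{Highly acyclic groups, hypergraph covers, and the guarded fragment}, J. ACM 59 (2012).
\bibitem{PP} D. Panov, A. Petrunin, \emph{Telescopic actions}, Geom. Funct. Anal. 22 (2012); arXiv:1104.4814.
\bibitem{RS} C. Rourke, B. Sanderson, \emph{Introduction to piecewise-linear topology}, Springer, 1972.
\bibitem{Wh} H. Whitney, \emph{Geometric integration theory}, Princeton Univ. Press, 1957.
\bibitem{Za} D. Zagier, \emph{Equivariant Pontrjagin classes and applications to orbit spaces}, Lecture Notes in Math. 290, Springer, 1972.
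\end{thebibliography}

\end{document}
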